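# A Hochster formula for invariant ideals in spaces of matrices and in Littlewood varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equivariant Betti numbers of every invariant ideal in six families of rings: the coordinate rings of generic, symmetric and skew-symmetric matrices, and those of the three kinds of Littlewood varieties. Each linear strand is a module over a Lie superalgebra, and the multiplicity of a simple module in it is a sum of Betti numbers of explicit simplicial complexes. For ideals generated by one irreducible representation, and for powers of determinantal ideals, the formula is a cancellation-free count. We use it to settle Sam's conjectures on Littlewood varieties and to compute the regularity of large powers of symmetric determinantal ideals.

## 1. Introduction

We work over $\mathbb C$. Let $\dim E=n$ and $\dim E'=n'$. We study the following rings $R$, each with an action of a group $G$.

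| Case | $R$ | $G$ | $R_\lambda$ |
|---|---|---|---|
| (Gen) | $\mathrm{Sym}(E\otimes F)$ | $GL(E)\times GL(F)$ | $S_\lambda E\otimes S_\lambda F$ |
| (Sym) | $\mathrm{Sym}(S^2E)$ | $GL(E)$ | $S_\lambda E$ |
| (Alt) | $\mathrm{Sym}(\wedge^2E)$ | $GL(E)$ | $S_\lambda E$ |
| (Sp) | $\mathrm{Sym}(E\otimes V)/(\wedge^2E)$ | $GL(E)\times Sp(V)$ | $S_\lambda E\otimes S_{[\lambda]}V$ |
| (O) | $\mathrm{Sym}(E\otimes V)/(S^2E)$ | $GL(E)\times O(V)$ | $S_\lambda E\otimes S_{[\lambda]}V$ |
| (Cx) | $\mathrm{Sym}(E\otimes V\oplus E'\otimes V^*)/(E\otimes E')$ | $GL(E)\times GL(V)\times GL(E')$ | $S_\alpha E\otimes S_{[\alpha;\alpha']}V\otimes S_{\alpha'}E'$ |

We assume $\dim F\ge n$ in (Gen), $\dim V\ge 2n$ in (Sp) and (O), and $\dim V\ge n+n'$ in (Cx). The last three rings are the quadratic complete intersections studied by Sam [S1]. We call them the *Littlewood cases*.

Let $P$ be the set of partitions with at most $n$ parts. In (Cx), let $P$ be the set of pairs $\lambda=(\alpha,\alpha')$ of partitions with at most $n$ and $n'$ parts. Let $\Lambda\subseteq P$ consist of the partitions with even rows in (Sym) and with even columns in (Alt). In the other cases let $\Lambda=P$. Put $\deg\lambda=|\lambda|/2$ in (Sym) and (Alt), and $\deg\lambda=|\lambda|$ otherwise.

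Then $R=\bigoplus_{\lambda\in\Lambda}R_\lambda$, and the ideal generated by $R_\lambda$ is
$$I_\lambda=\bigoplus_{\nu\in\Lambda,\ \nu\supseteq\lambda}R_\nu \tag{1}$$
by [DEP, Ab, ADF, S1]. So an invariant ideal $I$ corresponds to an upward closed subset $\Lambda(I)\subseteq\Lambda$. The problem is to find the representations $\mathrm{Tor}^R_i(I,\mathbb C)$; see [R2, Problem 1.2].

### Previous results

**Generic matrices.** Lascoux [La] resolved the determinantal ideals, and Akin, Buchsbaum and Weyman [ABW] resolved the powers of the maximal minors. Superalgebra actions on syzygies go back to [PW, AW]. Raicu and Weyman treated $I_\lambda$ for rectangular $\lambda$ [RW1]. They also showed that the linear strands of any invariant ideal are modules over a general linear superalgebra, and conjectured the composition factors for every $I_\lambda$ [RW2]. Huang [Hu] proved that conjecture by a spectral sequence argument, which also gives an algorithmic description for arbitrary invariant ideals. Raicu [R1] computed the regularity of invariant ideals, including large powers of determinantal ideals.

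**Symmetric and skew-symmetric matrices.** Resolutions are known for determinantal and Pfaffian ideals [JPW], whose strands are periplectic modules [S2]. They are also known for special families such as powers of submaximal Pfaffians [BoS, KU]. Perlman [Pe] computed the regularity of Pfaffian thickenings. I know of no formula for the syzygies of a general $I_\lambda$ in either case, or for the regularity of powers of general symmetric determinantal ideals.

**Littlewood cases.** Sam [S1] resolved the powers of the ideal of maximal minors. He conjectured that the resolution of every $I_\lambda$ is a representation of a Lie superalgebra, and that its linear strands are irreducible, or sums of two irreducibles in the even orthogonal case [S1, Conjectures 3.3.3, 4.3.2, 5.3.2].

### What is new

* Theorem A is one closed formula for all invariant ideals in all six cases. It is an analogue of Hochster's formula for monomial ideals [Ho], whose symmetric-group version is due to Murai and Raicu [MR].
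* Corollary B gives cancellation-free counts for every $I_\lambda$ and for products of determinantal or Pfaffian ideals.
* Theorem A proves the first assertion of Sam's conjectures. Corollary C shows that the second holds for ideals of minors of size at least 2 in the sense of $G$-equivariant irreducibility, and that it fails in general. Corollary B gives the correct statement.
* Theorem D computes the regularity of large ordinary and symbolic powers of symmetric determinantal ideals.

The main external inputs are the decomposition numbers of Kac modules and the periplectic translation functors. They are stated in Section 4.

## 2. Statements

### 2.1. Superalgebras

In each case there is a graded Lie superalgebra $\mathfrak g=\bigoplus_{i=-2}^2\mathfrak g_i$ with $\mathfrak g_0=\mathrm{Lie}\,G$. The piece $\mathfrak g_1$ is dual to the space of linear forms of $R$, and $\mathfrak g_2$ is dual to the space of defining quadrics. The algebra $\mathfrak g$ is:

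* $\mathfrak{gl}(E\,|\,F^*)$ in (Gen);
* the periplectic algebra $\mathfrak{pe}(n)$, with $\mathfrak g_{-1}=\wedge^2E$ in (Sym) and $\mathfrak g_{-1}=S^2E$ in (Alt);
* the orthosymplectic algebra of $(E\oplus E^*\,|\,V)$ in (Sp) and (O);
* $\mathfrak{gl}(E\oplus E'^*\,|\,V^*)$ in (Cx).

The ring $R$ is Koszul, with Koszul dual $U(\mathfrak n)$ where $\mathfrak n=\mathfrak g_1\oplus\mathfrak g_2$ [S1, §§2.2, 3.1, 4.1, 5.1].

A *module* means a $\mathfrak g$-module with a compatible rational $G$-action. We ignore parity shifts. The grading of $\mathfrak g$ is given by a central element $h$ of $\mathfrak g_0$, and we grade modules by the eigenvalues of $h$. We choose $h$ so that $R_\lambda^*$ has degree $\deg\lambda$. In (Gen) we take $h=-\frac12(\mathrm{id}_E+\mathrm{id}_F)$.

For an irreducible $G$-module $Y$, let $\mathfrak g_{<0}$ act on $Y$ by zero and put
$$K(Y)=U(\mathfrak g)\otimes_{U(\mathfrak g_{\le0})}Y\cong U(\mathfrak n)\otimes Y .$$
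For $\mu\in P$, let $Y_\mu$ be the dual of the representation in the last column of the table. This makes sense even if $\mu\notin\Lambda$. Put $K_\mu=K(Y_\mu)$, and let $L_\mu$ be its unique simple quotient.

The module $L_\mu$ is simple over $\mathfrak g$, with one exception. In (O) with $\dim V=2n$ and $\mu_n>0$, it is a direct sum of two simple $\mathfrak g$-modules.

The $j$-th *linear strand* of an invariant ideal $I$ is
$$\mathbb H_j(I)=\bigoplus_{i\ge0}\mathrm{Tor}_i^R(I,\mathbb C)_{i+j}^{\,*},$$
where the $i$-th summand has degree $i+j$.

### 2.2. Combinatorics

Given a partition $\mu$, colour the integers $\mu_i-i$ for $i\ge1$ black, and all other integers white. Call $c$ a *corner* of $\mu$ if $c$ is black and $c-1$ is white. Equivalently, $c=\mu_i-i$ for a row $i$ that ends in a removable box. Write $\mathrm{Cor}(\mu)$ for the set of corners.

A *tile* is a horizontal domino in (Sym), a vertical domino in (Alt), and a box otherwise. For $\lambda\in\Lambda$ and $S\subseteq\mathrm{Cor}(\lambda)$, let $\lambda\setminus S\in\Lambda$ be obtained by removing one tile at each corner in $S$.

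Read the white points of $\mu$ as opening brackets and the black points as closing brackets. The matched pairs $(a,b)$, with $a<b$, are the *caps* of $\mu$. Their number is at most the number of parts of $\mu$. Let $\Gamma(\mu)$ be the graph on $\mathbb Z$ with one edge for each cap $(a,b)$, namely
$$\{a-1,\,b\}\ \text{ in (Sym)},\qquad \{a,\,b+1\}\ \text{ in (Alt)},\qquad \{a,\,b\}\ \text{ otherwise}.$$
Let $\mathcal D(\mu)$ be the set of partitions obtained from $\mu$ by permuting colours within the connected components of $\Gamma(\mu)$. In each component the white points of $\mu$ precede the black ones, so every member of $\mathcal D(\mu)$ is contained in $\mu$.

In (Cx), $\mathrm{Cor}$ of a pair is the disjoint union of the two sets of corners, and $\mathcal D$ of a pair is the product of the two sets $\mathcal D$.

Finally put
$$\mathcal T(\mu)=\{\tau\in\mathcal D(\mu)\cap\Lambda:\ \mathrm{Cor}(\mu)\subseteq\mathrm{Cor}(\tau)\},$$
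and for $\tau\in\mathcal T(\mu)$ define the simplicial complex
$$\Delta_{\mu,\tau}(I)=\{S\subseteq\mathrm{Cor}(\mu):\ \tau\setminus S\in\Lambda(I)\}.$$
The void complex has no cohomology, while $\{\varnothing\}$ has $\widetilde H^{-1}=\mathbb C$.

### 2.3. Results

**Theorem A.** *Let $I$ be an invariant ideal in any of the six cases. The actions of $G$ and $\mathfrak n$ on $\mathbb H_j(I)$ extend to a module structure of finite length. All composition factors have the form $L_\mu$ with $\mu\in P$, and*
$$[\mathbb H_j(I):L_\mu]=\sum_{\tau\in\mathcal T(\mu)}\dim\widetilde H^{\,\deg\tau-j-1}\big(\Delta_{\mu,\tau}(I);\mathbb C\big). \tag{2}$$
*The $G$-characters of the simple modules are*
$$\mathrm{ch}\,L_\mu=\mathrm{ch}\big(\wedge^\bullet\mathfrak g_1\otimes\mathrm{Sym}\,\mathfrak g_2\big)\cdot\sum(-1)^r\,\mathrm{ch}\,Y_{\nu_r}, \tag{3}$$
*where the sum is over all chains $\mu=\nu_0\subsetneq\dots\subsetneq\nu_r$ in $P$ with $r\ge0$ and $\nu_{i-1}\in\mathcal D(\nu_i)$.*

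The sum (3) is finite in each degree. Thus (2) and (3) determine every $\mathrm{Tor}_i^R(I,\mathbb C)_{i+j}$ as a representation of $G$. For $\mathfrak{pe}(n)$, a cancellation-free form of the sum in (3) is given in [HK].

Simplicial cohomology cannot be avoided in (2). Take $\mu=\tau\in\Lambda$, and let $\Delta$ be any complex on $\mathrm{Cor}(\tau)$. The ideal $I=\sum_{S\in\Delta}I_{\tau\setminus S}$ has $\Delta_{\tau,\tau}(I)=\Delta$.

**Example.** In (Sym) with $n=2$, take $I=I_{(4)}$ and $\mu=(5,5)$. The caps are $(2,3)$ and $(1,4)$, so the edges are $\{1,3\}$ and $\{0,4\}$. Hence
$$\mathcal D(\mu)=\{(5,5),(5,3),(4,2),(2,2)\},\qquad \mathcal T(\mu)=\{(4,2)\}.$$
The simplicial complex is $\{\varnothing\}$, so $L_{(5,5)}$ occurs once in $\mathbb H_3(I)$. It accounts for the last term of the resolution $0\to R(-5)\to R(-3)^5\to R(-2)^5$ of $I$.

Outside (Cx), call $I$ *shifted* if, whenever $\tau\in\Lambda$ has corners $c'<c$, the condition $\tau\setminus c'\in\Lambda(I)$ implies $\tau\setminus c\in\Lambda(I)$.

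In the three polynomial rings, products and symbolic powers of determinantal or Pfaffian ideals are defined by lower bounds on the number of tiles below given rows [DEP, Ab, ADF]; see also [HV, §2]. Hence they are shifted. So are products of ideals of minors in (Sp) and (O), since they are images of such ideals in $\mathrm{Sym}(E\otimes V)$. Sums and intersections of shifted ideals are shifted.

**Corollary B.**

1. *For $\lambda\in\Lambda$, the multiplicity $[\mathbb H_j(I_\lambda):L_\mu]$ is the number of $\tau\in\mathcal T(\mu)$ of degree $j$ such that $\tau\supseteq\lambda$ and $\tau\setminus c\not\supseteq\lambda$ for all $c\in\mathrm{Cor}(\mu)$.*
2. *Let $I\ne R$ be shifted. Then $L_\varnothing$ occurs in no strand. For $\mu\ne\varnothing$, put $c=\max\mathrm{Cor}(\mu)$. Then $[\mathbb H_j(I):L_\mu]$ is the number of $\lambda\in\mathcal D(\mu)\cap\Lambda(I)$ of degree $j$ such that $c\in\mathrm{Cor}(\lambda)$ and $\lambda\setminus c\notin\Lambda(I)$.*

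In (Gen), part 1 computes the multiplicities found by Huang [Hu].

**Corollary C.** *In (Gen), (Sp) and (O), for $1\le a\le n$ and $b\ge1$,*
$$\sum_j[\mathbb H_j(I_{(b^a)})]\,t^j=\sum_{q=0}^{n-a}t^{\,ab+q|a-b|}\binom{q+\min(a,b)-1}{q}_{t^2}\,[L_{((b+q)^{a+q})}],$$
*where the binomial is Gaussian. The same formula holds in (Cx) for pairs whose second partition is empty.*

In (Gen) this recovers [RW1]. In the Littlewood cases it has two consequences for Sam's conjectures.

* For the ideal of $p\times p$ minors with $p\ge2$, the nonzero strands are the simple modules $\mathbb H_{p+q(p-1)}=L_{((q+1)^{p+q})}$ for $0\le q\le n-p$. This is the analogue of Lascoux's resolution.
* The strand $\mathbb H_{a^2}(I_{(a^a)})$ has length $n-a+1$, so irreducibility fails. Multiplicities are unbounded too, because the coefficients of Gaussian binomials are.

No other $\mathfrak g$-action extending the $\mathfrak g_0$-action can repair this. Simple lowest weight modules are distinguished by their lowest pieces, so the character determines the composition factors.

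**Theorem D.** *Let $J_p$ be the ideal of $p\times p$ minors of a generic symmetric $n\times n$ matrix, with $2\le p<n$. For $d\ge pn$,*
$$\operatorname{reg}J_p^{\,d}=pd+\Big\lfloor\frac{(p-1)^2}{8}\Big\rfloor,\qquad \operatorname{reg}J_p^{(d)}=pd .$$
*In particular, these powers $J_p^d$ have linear resolutions exactly when $p\le3$.*

I have not tried to optimize the bound on $d$.

## 3. The Koszul complex

Let $x_i$ be a basis of the linear forms of $R$, with dual basis $\xi_i$ of $\mathfrak g_1$. Define a complex $\mathbb K(I)$ by
$$\mathbb K(I)_j=U(\mathfrak n)\otimes I_j^*=\bigoplus_{\lambda\in\Lambda(I),\ \deg\lambda=j}K_\lambda,\qquad \partial(u\otimes\phi)=\sum_i u\xi_i\otimes x_i\phi .$$
Koszul duality gives $H_j(\mathbb K(I))=\mathbb H_j(I)$ [S1, Theorem 2.2.2(b)]. In particular $\mathbb K=\mathbb K(R)$ resolves $\mathbb C$. The complex $\mathbb K(I)$ is the quotient of $\mathbb K$ by the summands $K_\lambda$ with $\lambda\notin\Lambda(I)$.

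**Lemma 1.** *The differential $\partial$ is $\mathfrak g$-linear. Its component $K_\lambda\to K_\nu$ is nonzero exactly when $\nu=\lambda\setminus c$ for a corner $c$ of $\lambda$.*

*Proof.* It suffices to treat $\mathbb K$. We use the argument of [S1, Lemma 3.3.1].

The augmentation $\partial_0:\mathbb K_0\to\mathbb C$ is $\mathfrak g$-linear. Suppose $\partial_{j-1}$ is. Its kernel is then a submodule. By exactness this kernel equals $\operatorname{im}\partial_j$, which lies in degrees $\ge j$. So $\mathfrak g_{<0}$ kills $\partial_j(R_j^*)$, and $\partial_j|_{R_j^*}$ extends to a $\mathfrak g$-linear map on $\mathbb K_j$. This extension equals $\partial_j$, since both are $U(\mathfrak n)$-linear.

A component $K_\lambda\to K_\nu$ is nonzero exactly when $R_\lambda\subseteq R_1R_\nu$. Now apply (1). ∎

Hence every $\mathbb H_j(I)$ is a module.

## 4. Composition factors and translation functors

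### 4.1. Central characters

Exclude (Sym) and (Alt) for the moment, and use a Borel subalgebra containing $\mathfrak g_{<0}$. Let $\epsilon_i$ and $\delta_j$ be the standard coordinates of the even and odd parts of the natural module, with $(\delta_j,\delta_j)=1=-(\epsilon_i,\epsilon_i)$.

The centre of $U(\mathfrak g)$ contains elements that act on any module generated by a highest weight vector of weight $\omega$ by
$$\sum_j(\omega+\rho,\delta_j)^k-\sum_i(\omega+\rho,\epsilon_i)^k. \tag{4}$$
Here $k\ge1$ is arbitrary for $\mathfrak{gl}$ and even for $\mathfrak{osp}$ [CW, §2.2].

In (Cx), put $m=\dim V$ and write $Y=(S_\alpha E\otimes S_\beta V\otimes S_{\alpha'}E')^*$ with dominant weights $\alpha,\beta,\alpha'$. The case (Gen) is obtained by taking $V=F$ and $n'=0$. Normalize $\rho$ by $(\rho,\delta_j)=-j$. Then the scalars (4) on $K(Y)$ are the power sums of the signed multiset
$$\chi(Y)=\sum_{j=1}^m[\beta_j-j]-\sum_{i=1}^n[\alpha_i-i]-\sum_{i=1}^{n'}[-\alpha'_i-(m+1-i)]. \tag{5}$$
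So they determine $\chi(Y)$.

In (Sp) and (O), put $m=\lfloor\frac12\dim V\rfloor$ and $n'=0$. Write $Y=(S_\alpha E)^*\otimes Z$, where $Z$ has a highest weight $\beta$ that is a partition. The coordinates in (4) are $\beta_j-j+r$ and $\alpha_i-i+r$. Here $r=\frac12\dim V+1$ in (Sp) and $r=\frac12\dim V$ in (O). If $\alpha$ is a partition, all these coordinates are nonnegative, because $\dim V\ge2n$. The even power sums therefore again determine (5).

In all four cases,
$$\chi(Y_\lambda)=\chi_0:=\sum_{n<j\le m-n'}[-j]\qquad\text{for every }\lambda\in P.$$

**Lemma 2.** *In any of the six cases, let $N\neq0$ be a subquotient of $K_\lambda$, with $\lambda\in P$. Let $Y$ be an irreducible $G$-submodule of the lowest degree part of $N$. Then $Y\cong Y_\mu$ for some $\mu\in P$. In particular, every simple subquotient of $K_\lambda$ is some $L_\mu$.*

*Proof.* The representation $K_\lambda$ is polynomial in $E^*$, and also in $E'^*$ in case (Cx). This proves the lemma in (Sym) and (Alt). In the other cases it shows that $\alpha$ and $\alpha'$ are partitions.

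Since $\mathfrak g_{<0}$ kills $Y$, comparing the scalars (4) gives $\chi(Y)=\chi_0$. So the numbers $\beta_j-j$ consist of:

* the numbers $\alpha_i-i$, which are $\ge-n$;
* the integers $-n-1,\dots,-(m-n')$;
* the numbers $-\alpha'_i-(m+1-i)$, which are $<-(m-n')$.

Hence $\beta=(\alpha_1,\dots,\alpha_n,0,\dots,0,-\alpha'_{n'},\dots,-\alpha'_1)$.

This identifies $Y$, except in (O), where $Z$ could still be $S_{[\alpha]}V\otimes\det$. Now $Z$ occurs in $V^{\otimes v}$ for some $v\le|\alpha|$, because each tensor factor $V$ in $K_\lambda$ comes with a factor $E^*$. If the twist by $\det$ is not isomorphic to $S_{[\alpha]}V$, it first occurs for $v=|\alpha|+\dim V-2\ell(\alpha)>|\alpha|$. So $Z\cong S_{[\alpha]}V$. ∎

### 4.2. Decomposition numbers

For the rest of this section and in Section 5, assume that $R$ is one of the three polynomial rings. The $K_\lambda$ are then finite-dimensional Kac modules.

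In the notation of [B+], $K_\lambda$ is the thick Kac module $\Delta(\lambda)$ in (Sym). In (Alt) it is the dual of the thin Kac module $\nabla(\lambda)$, and $L_\lambda=L(\lambda)^*$.

**Theorem 3** (Brundan [Br], in the cap form of [BS, MS]; Balagović et al. [B+, Theorem 6.3.3]). *For $\lambda,\mu\in P$, the multiplicity $[K_\lambda:L_\mu]$ is $1$ if $\lambda\in\mathcal D(\mu)$, and $0$ otherwise.*

We explain how this matches the cited statements. Up to a shift or reflection, their diagram of $\mu$ is ours with the points below $-n$ recoloured white. In (Gen), the points $-m,\dots,-n-1$ are also skipped. Their caps are ours, together with extra caps that start below $-n$.

In (Gen), the rule is to exchange the colours at the ends of any set of caps.

For $\Delta$, a white point $j$ is joined by dashed arrows to the right ends of the consecutive caps $(j+1,i_1),(i_1+1,i_2),\dots$. At most one of these black points moves to $j$.

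For $\nabla$, a black point $i$ is joined by solid arrows to the left ends of the consecutive caps $(j_1,i-1),(j_2,j_1-1),\dots$. It may move to one of them.

In each case, then, the rule permutes colours within the components of the graph built from all the caps. Since $\lambda$ is a partition, the points below $-n$ must stay white. In (Gen) and (Alt), each extra edge only attaches such a point as a leaf, and so has no effect. In (Sym), a component containing such a point has no other white point. It therefore cannot change, and it is entirely black in our colouring. The rule thus gives exactly $\mathcal D(\mu)$.

### 4.3. Translation functors

Let $W$ be the natural module of $\mathfrak g$, or its dual in (Alt). It lies in degrees $\pm\frac12$.

**Lemma 4.** *For each $c\in\mathbb Z$ there is an exact functor $\Theta_c$ on finite-dimensional modules, a direct summand of $-\otimes W$, with the following properties.*

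* (a) *If $\mu\in P$ and $c\in\mathrm{Cor}(\mu)$, then $\Theta_cK_\mu$ is nonzero in degree $\deg\mu-\frac12$.*
* (b) *If $\lambda\in\Lambda$ and $c\in\mathrm{Cor}(\lambda)$, then $\Theta_cK_\lambda\cong\Theta_cK_{\lambda\setminus c}\cong K(Y)$ for some irreducible $Y$.*

*Proof.* In (Gen), write $K(\alpha|\beta)=K((S_\alpha E\otimes S_\beta F)^*)$. Let $\Theta_cM$ be the generalized eigenspace of the elements (4) on $M\otimes W$ that corresponds to $\chi_0+[c]-[c-1]$.

By the tensor identity and Pieri's rule, $K_\nu\otimes W$ is filtered by those modules $K(\nu-e_i|\nu)$ and $K(\nu|\nu+e_j)$ whose weights are dominant. Here $e_i$ is the $i$-th unit vector. By (5), the first kind contributes to $\Theta_c$ exactly when $\nu_i-i=c$, and the second exactly when $\nu_j-j=c-1$. So if $c\in\mathrm{Cor}(\mu)$, both $\Theta_cK_\mu$ and $\Theta_cK_{\mu\setminus c}$ equal $K(\mu\setminus c\,|\,\mu)$. This proves (a) and (b).

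For $\mathfrak{pe}(n)$ we use the translation functors of [B+, §§4, 5.2], which are exact direct summands of tensoring with the natural module. One of them acts on thick Kac modules by changing the colours at $(c-2,c-1,c)$ as follows:
$${\circ}{\circ}{\bullet}\mapsto{\circ}{\bullet}{\circ},\qquad {\bullet}{\circ}{\circ}\mapsto{\circ}{\bullet}{\circ},\qquad {\bullet}{\circ}{\bullet}\mapsto{\bullet}{\bullet}{\circ}+{\circ}{\bullet}{\bullet}.$$
One of them acts on thin Kac modules by changing the colours at $(c-1,c,c+1)$ as follows:
$${\circ}{\bullet}{\bullet}\mapsto{\bullet}{\circ}{\bullet},\qquad {\bullet}{\bullet}{\circ}\mapsto{\bullet}{\circ}{\bullet},\qquad {\circ}{\bullet}{\circ}\mapsto{\bullet}{\circ}{\circ}+{\circ}{\circ}{\bullet}.$$
A sum denotes an extension of two Kac modules.

Use the first functor in (Sym), and the second, conjugated by duality, in (Alt). In each line, the first two rules give (b). The first and third show that $\Theta_cK_\mu$ has a subquotient $K_\nu$, where $\nu$ is $\mu$ with one box removed. This gives (a). ∎

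**Lemma 5.** *Let $\lambda\in\Lambda$ and $\mu\in P$ have a common corner $c$. Let $f:K_\lambda\to K_{\lambda\setminus c}$ be the component of $\partial$. Then $L_\mu$ is not a composition factor of $\ker f$.*

*Proof.* The kernel of $K_\mu\to L_\mu$ lies in degrees $\ge\deg\mu+1$. Its image under $\Theta_c$ therefore lies in degrees $\ge\deg\mu+\frac12$. By Lemma 4(a), $\Theta_cL_\mu\ne0$. For the same reason $\Theta_cL_\lambda\ne0$.

By Lemma 1, $f\ne0$, so $\operatorname{im}f$ surjects onto $L_\lambda$. Hence $\Theta_cf\neq0$. By Lemma 4(b), we may regard $\Theta_cf$ as an endomorphism of $K(Y)$. Such endomorphisms are scalars, since the irreducible lowest piece $Y$ generates $K(Y)$. So $\Theta_cf$ is an isomorphism and $\Theta_c(\ker f)=0$. Since $\Theta_c$ is exact and $\Theta_cL_\mu\ne0$, the lemma follows. ∎

## 5. Proof of Theorem A for polynomial rings

Fix $\mu\in P$ and put $\mathcal E=\mathcal D(\mu)\cap\Lambda$. The next lemma says that $\mathcal E$ is a disjoint union of cubes, and that $\partial$ does not connect different cubes.

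**Lemma 6.**

* (a) *For $\tau\in\mathcal T(\mu)$ and $S\subseteq\mathrm{Cor}(\mu)$, the partition $\tau\setminus S$ lies in $\mathcal E$. Every element of $\mathcal E$ has exactly one such expression. A corner $c$ of $\mu$ is a corner of $\tau\setminus S$ exactly when $c\notin S$.*
* (b) *If $\lambda$ and $\lambda\setminus c$ both lie in $\mathcal E$, then $c\in\mathrm{Cor}(\mu)$.*

*Proof.* Removing a tile at $c$ exchanges the colours of the two points of a set $\pi_c$. This set is $\{c-1,c\}$ in (Gen), $\{c-2,c\}$ in (Sym), and $\{c-1,c+1\}$ in (Alt). It is an edge of $\Gamma(\mu)$ exactly when $(c-1,c)$ is a cap, that is, when $c\in\mathrm{Cor}(\mu)$.

In (Gen), the nontrivial components of $\Gamma(\mu)$ are the individual caps. Their colours can be exchanged independently, and both statements follow.

Transposing partitions reflects the diagram by $x\mapsto-1-x$ and interchanges the colours. It carries the definitions for (Alt) to those for (Sym). So it remains to treat (Sym).

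In (Sym), each point has at most one edge to its left and at most one to its right. So every component is a path $x_0<\dots<x_r$. We have $x_i-x_{i-1}\ge2$, and $x_1,\dots,x_r$ are black in $\mu$. Therefore:
$$\text{for every }\lambda\in\mathcal D(\mu),\text{ each component contains at most one white point of }\lambda. \tag{6}$$
Also, $\lambda$ has even rows exactly when all its finite maximal runs of white points have even length.

For (b), the two colourings differ only at $c-2$ and $c$, so these points lie in one component. They are at distance 2, so they are joined by an edge. Thus $c\in\mathrm{Cor}(\mu)$.

For (a), let $\lambda\in\mathcal E$ and $c\in\mathrm{Cor}(\mu)$. No cap of $\mu$ ends at $c-1$ or starts at $c$. So $c-1$ is isolated in $\Gamma(\mu)$, and it is white in $\lambda$.

By evenness, at least one of $c-2$ and $c$ is white in $\lambda$. By (6), exactly one is. So $\lambda$ reads ${\circ}{\circ}{\bullet}$ or ${\bullet}{\circ}{\circ}$ at $(c-2,c-1,c)$, and $c$ is a corner of $\lambda$ exactly in the first case. Exchanging the colours on $\pi_c$ removes or adds a tile, and gives another element of $\mathcal E$.

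The edges $\pi_c$ for $c\in\mathrm{Cor}(\mu)$ are pairwise disjoint. Otherwise $c$ and $c+2$ would both be corners of $\mu$ for some $c$. The previous paragraph and (6) would then force $\lambda$ to read ${\bullet}{\circ}{\circ}{\circ}{\bullet}$ on $[c-2,c+2]$, contradicting evenness.

The exchanges therefore define a free action of $(\mathbb Z/2)^{\mathrm{Cor}(\mu)}$ on $\mathcal E$. Each orbit has exactly one element of which every $c\in\mathrm{Cor}(\mu)$ is a corner. This proves (a). ∎

The category of finite-dimensional modules has enough projectives. Let $P_\mu$ be the projective cover of $L_\mu$, and put $X_\mu=\mathrm{Hom}(P_\mu,-)$. This functor is exact, and $\dim X_\mu(M)=[M:L_\mu]$. Hence
$$[\mathbb H_j(I):L_\mu]=\dim H_j\big(X_\mu\mathbb K(I)\big).$$

By Theorem 3, for $\lambda\in\Lambda$ the space $X_\mu K_\lambda$ is a line if $\lambda\in\mathcal E$, and is zero otherwise. By Lemmas 1 and 6,
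$$X_\mu\mathbb K=\bigoplus_{\tau\in\mathcal T(\mu)}C_\tau .$$
The complex $C_\tau$ has a basis of vectors $v_S\in X_\mu K_{\tau\setminus S}$, for $S\subseteq\mathrm{Cor}(\mu)$, with $v_S$ in homological degree $\deg\tau-|S|$. Its differential has the form
$$\partial v_S=\sum_{c\in\mathrm{Cor}(\mu)\setminus S}a_{S,c}\,v_{S\cup\{c\}} .$$
By Lemma 5, every $a_{S,c}$ is nonzero.

Let $\varepsilon_{S,c}=\pm1$ be the signs in the simplicial coboundary. Since $\partial^2=0$, the product of the ratios $a/\varepsilon$ along a maximal chain from $\varnothing$ to $S$ does not depend on the chain. Multiplying each $v_S$ by this product makes $a_{S,c}=\varepsilon_{S,c}$. So $C_\tau$ is the reduced cochain complex of the full simplex on $\mathrm{Cor}(\mu)$.

Passing from $\mathbb K$ to $\mathbb K(I)$ kills exactly the $v_S$ with $S\notin\Delta_{\mu,\tau}(I)$. The quotient of $C_\tau$ is thus the reduced cochain complex of $\Delta_{\mu,\tau}(I)$. Homological degree $j$ corresponds to faces of dimension $\deg\tau-j-1$. This proves (2).

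The remaining assertions follow from Lemmas 1 and 2. Formula (3) follows by inverting the unitriangular matrix of Theorem 3. ∎

## 6. Proof of Theorem A in the Littlewood cases

Here the modules $K_\lambda$ are in general infinite-dimensional. We reduce to (Gen) by taking the kernel $M^z$ of a semisimple element $z\in\mathfrak g_0$. This is an exact functor, similar to the truncation functors of super duality [CW, Chapter 6]. Lemma 2 will show that it loses no composition factor.

In (Sp) and (O), write $V=F\oplus F^*\oplus V_0$, with $F$ and $F^*$ isotropic and $\dim V_0\le1$. Let $z$ act by $-1$ on $E$ and $F^*$, by $1$ on $F$, and by $0$ on $V_0$. Its centralizer is $\mathfrak l=\mathfrak{gl}(E\,|\,F^*)$.

In (Cx), write $V=F\oplus F'^*$ with $\dim F\ge n$ and $\dim F'\ge n'$. Let $z$ act by $0$ on $E$ and $F$, and by $-1$ on $E'$ and $F'^*$. Its centralizer is $\mathfrak l\cong\mathfrak{gl}(E\,|\,F^*)\times\mathfrak{gl}(E'\,|\,F'^*)$.

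In each case the eigenvalues of $z$ are nonpositive on the linear forms of $R$ and negative on the defining quadrics. Therefore
$$\bar R:=R^z=\mathrm{Sym}(E\otimes F),\quad\text{or in (Cx)}\quad \bar R=\mathrm{Sym}(E\otimes F)\otimes\mathrm{Sym}(E'\otimes F').$$
We mark objects attached to $\bar R$ and $\mathfrak l$ with a bar.

The $R_\lambda$ are the isotypic components of $R$ for $GL(E)$, or for $GL(E)\times GL(E')$ in (Cx). Hence $R_\lambda^z=\bar R_\lambda$. The eigenvalues of $z$ on $U(\mathfrak n)$ and on each $Y_\lambda$ are nonnegative, and $U(\mathfrak n)^z=U(\bar{\mathfrak n})$. It follows that
$$K_\lambda^z=\bar K_\lambda,\qquad \mathbb K(I)^z=\bar{\mathbb K}(I^z),\qquad \Lambda(I^z)=\Lambda(I). \tag{7}$$
To see that the differentials agree, choose the $x_i$ to be eigenvectors of $z$. Those with negative eigenvalue kill $Y_\lambda^z$, and the others span the linear forms of $\bar R$.

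**Lemma 7.** *Each $K_\lambda$ has finite length, and $L_\mu^z\cong\bar L_\mu$ for all $\mu\in P$.*

*Proof.* By Lemma 2, every nonzero subquotient $N$ of $K_\lambda$ contains some $Y_\mu$. Since $Y_\mu^z\ne0$, we have $N^z\ne0$. So the length of $K_\lambda$ is at most $\dim\bar K_\lambda<\infty$.

Let $L$ be a simple $\mathfrak g$-summand of $L_\mu$, and let $0\ne N\subseteq L^z$ be an $\mathfrak l$-submodule. Write $\mathfrak g=\mathfrak u^+\oplus\mathfrak l\oplus\mathfrak u^-$ according to the sign of the eigenvalue of $z$. Since $z$ has no negative eigenvalue on $L$, we have $\mathfrak u^-N=0$. Thus $L=U(\mathfrak u^+)N$, which gives $L^z=N$.

It follows that $L_\mu^z$ is semisimple. It is also a nonzero quotient of $\bar K_\mu$, which has a unique maximal submodule. So it is $\bar L_\mu$. ∎

Apply $(-)^z$ to composition series. By Lemmas 2 and 7 and by (7),
$$[K_\lambda:L_\mu]=[\bar K_\lambda:\bar L_\mu],\qquad [\mathbb H_j(I):L_\mu]=[\bar{\mathbb H}_j(I^z):\bar L_\mu].$$
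In (Sp) and (O), formulas (2) and (3) now follow from Section 5 and Theorem 3.

In (Cx), $\bar{\mathbb K}$ is the tensor product of two complexes of type (Gen). The modules $\bar K_\lambda$, $\bar L_\mu$ and $\bar P_\mu$ are outer tensor products. So the decomposition numbers multiply, which gives (3). Moreover $\bar X_\mu\bar{\mathbb K}$ is a direct sum of tensor products of two of the complexes $C_\tau$. Each such product is the reduced cochain complex of the simplex on the disjoint union of the two sets of corners. Passing to the quotient defined by $I^z$ gives (2), exactly as in Section 5. ∎

## 7. Proofs of the corollaries

*Proof of Corollary B.* For part 1, the complex $\Delta_{\mu,\tau}(I_\lambda)$ is void unless $\tau\supseteq\lambda$. In that case it is the full simplex on $\{c\in\mathrm{Cor}(\mu):\tau\setminus c\supseteq\lambda\}$. It has cohomology only when this set is empty, and it then contributes $1$ to the strand $j=\deg\tau$.

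For part 2, the only complex attached to $\mu=\varnothing$ is void. For $\mu\ne\varnothing$ we use the near-cone argument of Björner and Kalai [BK]. Let $\Delta=\Delta_{\mu,\tau}(I)$ and $\Sigma=\{S:S\cup\{c\}\in\Delta\}$. The subcomplex $\Sigma$ is a cone or is void. So the relative cochain complex of $(\Delta,\Sigma)$ computes $\widetilde H^*(\Delta)$.

Let $S\in\Delta\setminus\Sigma$ and $s\in S$. Then $c\notin S$, so $s<c$. Shiftedness, applied to $\tau\setminus(S-\{s\})$, shows that $S-\{s\}\in\Sigma$. The relative differential is therefore zero.

Each $S\in\Delta\setminus\Sigma$ thus contributes $1$ to the strand $j=\deg(\tau\setminus S)$. By Lemma 6(a), the resulting partitions $\lambda=\tau\setminus S$ are exactly those in the statement. ∎

*Proof of Corollary C.* Apply Corollary B(1) to $\lambda=(b^a)$. If $\tau\supseteq\lambda$ and $\tau\setminus c\not\supseteq\lambda$, then the removed box is the corner box of $\lambda$. So $c=b-a$, and this is the only corner of $\mu$. Since $\mu\supseteq\lambda$, we get $\mu=((b+q)^{a+q})$ with $0\le q\le n-a$. In (Cx), the same argument shows that the second partition of $\mu$ is empty.

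Put $k=\min(a,b)$. The caps of $\mu$ are $(c-1-s,c+s)$ for $0\le s<k+q$. Exchanging the colours on cap $s$ removes $2s+1$ boxes. So the elements $\tau\in\mathcal T(\mu)$ correspond to subsets $Q\subseteq\{1,\dots,k+q-1\}$.

The corner $c$ of $\tau$ lies in row $a+q-|Q|$, so we need $|Q|=q$. Finally,
$$\sum_{|Q|=q}t^{\,(a+q)(b+q)-\sum_{s\in Q}(2s+1)}=t^{\,ab+q|a-b|}\binom{q+k-1}{q}_{t^2}. \qquad∎$$

## 8. Proof of Theorem D

We are in case (Sym). Write elements of $\Lambda$ as $\lambda=2\kappa$, so that $\deg\lambda=|\kappa|$. Put $\gamma_t=\kappa_t+\kappa_{t+1}+\cdots$. By Abeasis [Ab] (see [HV, §2.4]),
$$\lambda\in\Lambda(J_p^{(d)})\iff\gamma_p\ge d,$$
$$\lambda\in\Lambda(J_p^{d})\iff\gamma_t\ge(p-t+1)d\quad\text{for }1\le t\le p. \tag{8}$$
Both ideals are shifted. The regularity of $I$ is the largest $j$ with $\mathbb H_j(I)\ne0$. So it is the largest value of $|\kappa|$ over the pairs $(\mu,\lambda)$ counted in Corollary B(2).

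**Lemma 8.** *Let $\mu\in P$ be nonempty and let $\lambda=2\kappa\in\mathcal D(\mu)$. Suppose that $c=\max\mathrm{Cor}(\mu)$ is a corner of $\lambda$, lying in row $a$. Put $e=\kappa_1-\kappa_a$. Then $\kappa_{a+2e}\ge\kappa_1-n$.*

*Proof.* The interval $[c,\lambda_1-1]$ contains $a$ black points and $2e$ white points of $\lambda$. It is entirely black in $\mu$, because $\lambda_1\le\mu_1$ and $c$ is the largest corner of $\mu$.

Let $y$ be one of these $2e$ white points. Its component in $\Gamma(\mu)$ contains a white point $x$ of $\mu$, which must be the first point of that component. Thus $x<c$. By (6), $x$ is black in $\lambda$, and different points $y$ give different points $x$.

Every point of $[x+1,y]$ is an end of a cap of $\mu$. There are at most $n$ caps, so $x\ge y-2n\ge c-2n$.

Hence $\lambda$ has at least $a+2e$ black points that are $\ge c-2n$. This means
$$2\kappa_{a+2e}-(a+2e)\ge c-2n=2\kappa_a-a-2n,$$
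which is the claim. ∎

**Upper bound for $J_p^d$.** Take a counted pair, with $a$ and $e$ as in Lemma 8. Removing a tile from row $a$ violates (8). So there is some $t\le\min(a,p)$ with $\gamma_t=(p-t+1)d$. Since $\gamma_{t+1}\ge(p-t)d$, we get $\kappa_a\le\kappa_t\le d$. Also
$$|\kappa|=pd+\sum_{i<t}(\kappa_i-d).$$
If $\kappa_1\le d$, then $|\kappa|\le pd$. So assume $\kappa_1>d$. Then $t\ge2$.

Suppose $a+2e>p$. Lemma 8 gives $\kappa_{p+1}>d-n$. Using $d\ge pn$, we obtain
$$\gamma_t>(p-t+2)(d-n)\ge(p-t+1)d,$$
a contradiction. Therefore $2e\le p-a\le p-t$. Since $\kappa_1-d\le e$, we conclude that
$$|\kappa|-pd\le(t-1)e\le\frac{(t-1)(p-t)}2\le\frac{(p-1)^2}8 .$$

**Lower bound for $J_p^d$.** The generators have degree $pd$, which settles $p\le3$.

For $p\ge4$, let $k$ be an integer nearest to $(p-1)/4$, and put $t=p-2k$. Then $k\ge1$, $t\ge2$, and
$$k(t-1)=\frac{(p-1)^2}{8}-2\Big(k-\frac{p-1}4\Big)^2=\Big\lfloor\frac{(p-1)^2}8\Big\rfloor .$$

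Take $\mu=((2d+2k)^p,\,4k)$, which has $p+1\le n$ parts. Its largest corner is $c=2d-t$. The $p$ black points $c,\dots,c+p-1$ are immediately preceded by $2d-2k>p$ white points. So $\Gamma(\mu)$ contains the edges $\{c-2-s,\,c+s\}$ for $0\le s<p$.

Exchange the colours on the edges with $1\le s\le2k$. The result is $\lambda=2\kappa\in\mathcal D(\mu)$, where
$$\kappa=\big((d+k)^{t-1},\ d,\ (d-1)^{2k},\ 2k\big).$$
This $\kappa$ satisfies (8), with equality at the index $t$. Moreover $c$ is the corner of $\lambda$ in row $t$. So the pair $(\mu,\lambda)$ is counted, and $|\kappa|=pd+k(t-1)$, as required.

**Symbolic powers.** A counted pair has $a\ge p$ and $\gamma_p=d$. If $\kappa_1>d$, then $e\ge1$, and Lemma 8 gives
$$d\ge2\kappa_{p+1}>2(d-n).$$
This contradicts $d\ge2n$. So $\kappa_1\le d$, and $|\kappa|\le(p-1)d+\gamma_p=pd$. The pair $\mu=\lambda=((2d)^p)$ is counted and attains this bound. ∎

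## References

[Ab] S. Abeasis, *Gli ideali GL(V)-invarianti in S(S²V)*, Rend. Mat. (6) 13 (1980).

[ADF] S. Abeasis, A. Del Fra, *Young diagrams and ideals of Pfaffians*, Adv. Math. 35 (1980).

[ABW] K. Akin, D. Buchsbaum, J. Weyman, *Resolutions of determinantal ideals: the submaximal minors*, Adv. Math. 39 (1981).

[AW] K. Akin, J. Weyman, *Minimal free resolutions of determinantal ideals and irreducible representations of the Lie superalgebra gl(m|n)*, J. Algebra 197 (1997).

[B+] M. Balagović, Z. Daugherty, I. Entova-Aizenbud, I. Halacheva, J. Hennig, M. S. Im, G. Letzter, E. Norton, V. Serganova, C. Stroppel, *Translation functors and decomposition numbers for the periplectic Lie superalgebra p(n)*, arXiv:1610.08470.

[BK] A. Björner, G. Kalai, *An extended Euler–Poincaré theorem*, Acta Math. 161 (1988).

[BoS] G. Boffi, R. Sánchez, *On the resolutions of the powers of the Pfaffian ideal*, J. Algebra 152 (1992).

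[Br] J. Brundan, *Kazhdan–Lusztig polynomials and character formulae for the Lie superalgebra gl(m|n)*, J. Amer. Math. Soc. 16 (2003).

[BS] J. Brundan, C. Stroppel, *Highest weight categories arising from Khovanov's diagram algebra IV*, J. Eur. Math. Soc. 14 (2012).

[CW] S.-J. Cheng, W. Wang, *Dualities and Representations of Lie Superalgebras*, Grad. Stud. Math. 144, AMS, 2012.

[DEP] C. De Concini, D. Eisenbud, C. Procesi, *Young diagrams and determinantal varieties*, Invent. Math. 56 (1980).

[HV] I. B. Henriques, M. Varbaro, *Test, multiplier and invariant ideals*, arXiv:1407.4324.

[Ho] M. Hochster, *Cohen–Macaulay rings, combinatorics, and simplicial complexes*, in Ring Theory II, Dekker, 1977.

[Hu] H. Huang, *Syzygies of determinantal thickenings*, arXiv:2008.02690.

[HK] B.-H. Hwang, J.-H. Kwon, *Ribbon tiling and character formula for periplectic Lie superalgebras*, arXiv:2101.05642.

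[JPW] T. Józefiak, P. Pragacz, J. Weyman, *Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices*, Astérisque 87–88 (1981).

[KU] A. Kustin, B. Ulrich, *A family of complexes associated to an almost alternating map, with applications to residual intersections*, Mem. Amer. Math. Soc. 95 (1992).

[La] A. Lascoux, *Syzygies des variétés déterminantales*, Adv. Math. 30 (1978).

[MR] S. Murai, C. Raicu, *An equivariant Hochster's formula for $\mathfrak S_n$-invariant monomial ideals*, arXiv:2012.13732.

[MS] I. Musson, V. Serganova, *Combinatorics of character formulas for the Lie superalgebra gl(m,n)*, arXiv:1104.1668.

[Pe] M. Perlman, *Regularity and cohomology of Pfaffian thickenings*, arXiv:1711.02777.

[PW] P. Pragacz, J. Weyman, *Complexes associated with trace and evaluation. Another approach to Lascoux's resolution*, Adv. Math. 57 (1985).

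[R1] C. Raicu, *Regularity and cohomology of determinantal thickenings*, arXiv:1611.00415.

[R2] C. Raicu, *Homological invariants of determinantal thickenings*, arXiv:1712.09938.

[RW1] C. Raicu, J. Weyman, *The syzygies of some thickenings of determinantal varieties*, arXiv:1411.0151.

[RW2] C. Raicu, J. Weyman, *Syzygies of determinantal thickenings and representations of the general linear Lie superalgebra*, arXiv:1808.05649.

[S1] S. V Sam, *Orthosymplectic Lie superalgebras, Koszul duality, and a complete intersection analogue of the Eagon–Northcott complex*, arXiv:1312.2255.

[S2] S. V Sam, *Derived supersymmetries of determinantal varieties*, arXiv:1207.3309.
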